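\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Large Deviations for Processor Sharing Queues with Renewal Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be the number of customers and $V$ the sojourn time in a stationary $GI/GI/1$ processor sharing queue with load $\rho<1$ and equal or unequal weights. For arbitrary interarrival and size distributions, we find the exponential decay rates of the tails of $Q$, of $V$, and of $V$ given the size of the customer. The rates are obtained as critical parameters of a scalar nonlinear Volterra equation. The tail of $Q$ decays exponentially even if the size $B$ is heavy tailed, and $V$ decays at the rate of the busy period if and only if $B$ is unbounded. We also prove that $P(V>t)\sim P(B>(1-\rho)t)$ when $B$ is intermediately regularly varying, with no assumption on its variance. We illustrate the results with an explicit formula for exponential sizes and a comparison with Poisson arrivals.
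\end{abstract}

\section{Introduction}

Processor sharing entered queueing theory with the analysis of time-shared computers in \cite{Kle67}, and it is now the standard flow-level model of a congested link. Its weighted version, discriminatory processor sharing, is studied in \cite{FMI80}. With Poisson arrivals and equal weights the model is solvable: the stationary queue length is geometric for every size distribution, and the transform of the sojourn time is known \cite{Yas83}. With renewal arrivals and general sizes there are no such formulas, and much of what is known comes from fluid and diffusion limits \cite{GPW02,Gro04}.

Service targets are usually stated in terms of tail probabilities, and these have a literature of their own, surveyed in \cite{BNZ06}. For the $GI/GI/1$ queue it leaves three questions open.

The first concerns the sojourn time $V$ when the size $B$ is light tailed. Mandjes and Zwart \cite{MZ06} proved that $V$ has the decay rate of the busy period, provided that
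\begin{equation}\label{MZ}
t^{-1}\log P(B>c\log t)\to0\quad\text{for every }c>0;
\end{equation}
see \cite{EMZ07} for unequal weights and varying capacity. Some condition is necessary, because the $M/D/1$ queue has a different rate \cite{EZB06}. The exact condition, and the rate that applies when it fails, have not been identified. Likewise, the decay rate for a customer of given size has been studied under Poisson arrivals \cite{EZ07}, where transforms are available.

The second concerns the queue length. The large deviations results for bandwidth sharing in \cite{Mas07,JL14} assume Poisson arrivals and rest on reversibility, which is lost with renewal arrivals or unequal weights. To our knowledge, no decay rate has been found for the $GI/GI/1$ processor sharing queue. It has not even been shown that the rate is positive when sizes are heavy tailed.

The third concerns heavy tails. The equivalence $P(V>t)\sim P(B>(1-\rho)t)$ was proved for Poisson arrivals in \cite{ZB00,NQ02,JM03}, and a general criterion is given in \cite{GRZ04}. For renewal arrivals and unequal weights it was obtained in \cite{BOZ05} under a finite variance assumption.

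Our main contribution is to answer these three questions. Theorem \ref{ThmQ} gives the decay rate of the queue length and shows that it is always positive. Theorem \ref{ThmV} gives the decay rate of the sojourn time for every size distribution, and shows that the exact replacement for \eqref{MZ} is that $B$ be unbounded. Theorem \ref{ThmH} proves the heavy-tailed equivalence assuming only a finite mean.

The starting point is the two-parameter large deviations analysis of the infinite server queue by Blanchet, Chen and Lam \cite{BCL}, which builds on \cite{Gly95}. They record each customer by arrival and departure time, and they express the large deviations of a renewal input through one exponential functional of a two-parameter test function. A processor sharing queue is an infinite server queue running on a random clock. We choose the test function so that it also accounts for the effect of each customer on that clock, and this choice yields our Volterra equation. The time change is classical, and for Poisson arrivals the equation is the generating function equation of a branching process \cite{Yas83,Gri92}. With renewal arrivals there is no branching property, and the functional of \cite{BCL} takes its place.

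We note the limits of our results. All customers come from one renewal stream, with classes assigned independently; this covers independent Poisson streams, but not independent renewal streams. Outside the setting of Theorem \ref{ThmH}, the asymptotics are logarithmic.

Section \ref{SecMain} presents the model, the results, a heuristic derivation and two comparison systems. Section \ref{SecFixed} treats the queue length and customers of fixed size, and Section \ref{SecRandom} treats customers of random size. Section \ref{SecEx} contains examples.

\section{Assumptions, Notation, and Main Results\label{SecMain}}

We first describe the model. We then state the results and explain where the equation comes from. Last, we construct the comparison systems used in the proofs.

\subsection{Assumptions and Notation}

\noindent\textbf{The arrival process.} Let $U_i$ be the time between arrivals $i$ and $i+1$. The $U_i$ are i.i.d.\ and strictly positive, with finite mean $1/\lambda$. They may be lattice. We drop the index for a generic copy. Define $\psi:[0,\infty]\to[0,\infty]$ by
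\[
Ee^{-\psi(z)U}=e^{-z}.
\]
This is the function $\psi_N$ of \cite{BCL}. On $[0,\infty)$ it is finite, increasing, convex and continuously differentiable, with $\psi(0)=0$ and $\psi'(0)=\lambda$.

\medskip
\noindent\textbf{Sizes and weights.} Customer $i$ has size $B_i>0$ and weight $W_i\in[w_0,1]$, where $w_0>0$. The pairs $(B_i,W_i)$ are i.i.d.\ and independent of the arrival process. A server of unit speed divides its capacity among the customers present in proportion to their weights. Ordinary processor sharing is the case $W\equiv1$. We assume that
\[
\rho:=\lambda EB<1\qquad\text{and}\qquad P(B>U)>0.
\]
If the second condition fails, the server is never shared. We call $D_i=B_i/W_i$ the \emph{duration} of customer $i$. A \emph{class} is a measurable set $\C$ of values of $(B,W)$ that has positive probability.

\medskip
\noindent\textbf{Two-parameter representation.} Introduce a clock whose speed is the reciprocal of the total weight present. A customer who arrives at clock reading $\sigma$ leaves at reading $\sigma+D$, as in an infinite server queue. Let $q_i(r)$ be the total weight of the customers found by arrival $i$ whose remaining duration exceeds $r\ge0$. We call $q_i$ the \emph{profile}; its integral is the workload. The dynamics are
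\begin{equation}\label{rec}
q_i^+=q_i+W_i1_{[0,D_i)},\qquad s_i=\inf\Big\{s:\int_0^sq_i^+(r)dr>U_i\Big\},\qquad q_{i+1}=q_i^+(\cdot+s_i),
\end{equation}
with $s_i=\infty$ and $q_{i+1}=0$ if the system empties. We allow $q_1$ to be any bounded, nonnegative, nonincreasing, right-continuous function.

Put $\sigma_1=0$ and $\sigma_{i+1}=\sigma_i+s_i$. Until the system first empties, the total weight at clock reading $\sigma$ is
\begin{equation}\label{Y}
Y(\sigma)=q_1(\sigma)+\sum_iW_iI(\sigma_i\le\sigma<\sigma_i+D_i).
\end{equation}
Real time is the integral of $Y$. In particular $\int_{\sigma_i}^{\sigma_{i+1}}Y\le U_i$, with equality if $\sigma_{i+1}<\infty$, and
\begin{equation}\label{intY}
\int_0^\ell Y(\sigma)d\sigma=\int_0^\ell q_1(r)dr+\sum_iW_i\min\big(D_i,(\ell-\sigma_i)^+\big).
\end{equation}

\noindent\textbf{Stationary quantities.} Start the system empty, and let $N$ be the number of customers in the first busy period. Then $EN<\infty$, and the system regenerates whenever an arrival finds it empty \cite{Asm03}. Let $Q_i$ be the number of customers found by arrival $i$. For $\ell>0$ and $w\in[w_0,1]$, let $V_i(\ell,w)$ be the sojourn time that customer $i$ would have if its duration and weight were changed to $\ell$ and $w$. Write $Q$ and $V(\ell,w)$ for the stationary versions. For either sequence $X_i$ and any $h\ge0$,
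\begin{equation}\label{cycle}
Eh(X)=\frac1{EN}E\sum_{i\le N}h(X_i)=\lim_{n\to\infty}\frac1n\sum_{i\le n}h(X_i)\quad\text{a.s.}
\end{equation}
The stationary sojourn time is $V=V(D,W)$, with $(D,W)$ independent of the process $V(\cdot,\cdot)$. We write $\bar Q$ for the time-stationary number of customers.

\subsection{Statement of the Main Results}

A \emph{source} is a measure $f$ on $[0,\infty)$, possibly depending on $W$, whose mass on unit intervals is bounded by a constant. Let $|f|$ be the supremum over $W$ of its total mass. We identify a nonnegative function with the measure that has it as density, and we extend both by zero to the negative half-line. For a measure $g$ put
\[
H_g(u)=W\,g((u-D,u]),\qquad \T g(u)=\psi\big(\log Ee^{H_g(u)}\big).
\]
Our equation, for a deterministic function $\theta$, is
\begin{equation}\label{eq}
\theta(u)=\T(f+\theta)(u),\qquad u\ge0.
\end{equation}
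The map $\T$ is nondecreasing and convex, and it commutes with increasing limits. Hence iteration from $\theta=0$ increases to a solution $\theta_f$ with values in $[0,\infty]$. This solution lies below every \emph{supersolution}, that is, every $\theta\ge\T(f+\theta)$. It inherits the following properties from the iterates. It is nondecreasing and convex in $f$, we have $\theta_{\alpha f}\uparrow\theta_f$ as $\alpha\uparrow1$, and its restriction to $[0,u]$ depends only on that of $f$. Since $W\le1$,
\begin{equation}\label{loc}
\theta_f(u)\le\psi\Big(\sup_Wf([0,u])+\int_0^u\theta_f\Big).
\end{equation}

Define the critical parameter
\[
\alpha^*(f)=\sup\{\alpha\ge0:\theta_{\alpha f}\text{ is bounded}\}.
\]
Let $f_0=\delta_0/W$, and for $\ell>0$ let $f_\ell$ be Lebesgue measure on $[0,\ell]$. Set
\[
\zeta=\alpha^*(f_0),\qquad\gamma(\ell)=\alpha^*(f_\ell),\qquad\gamma(\infty)=\sup_{s\ge0}\big\{s-\psi(\log Ee^{sB})\big\}.
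\]
For instance, $\zeta$ is the supremum of the $\alpha$ for which
\[
\theta(u)=\psi\Big(\log E\exp\Big(\alpha I(D>u)+W\int_{(u-D)^+}^u\theta(v)dv\Big)\Big)
\]
has a bounded nonnegative solution. The number $\gamma(\infty)$ is the familiar decay rate of the busy period, and it is zero for heavy-tailed sizes.

\begin{thm}\label{ThmQ}
We have $0<\zeta<\infty$, and
\[
\lim_{t\to\infty}\frac1t\log P(Q>t)=\lim_{t\to\infty}\frac1t\log P(\bar Q>t)=-\zeta.
\]
\end{thm}

\begin{thm}\label{ThmV}
For every $\ell\in(0,\infty)$ and $w\in[w_0,1]$,
\[
\lim_{t\to\infty}\frac1t\log P(V(\ell,w)>t)=-\gamma(\ell).
\]
For every class $\C$, if $\ell_\C\in(0,\infty]$ is the essential supremum of $D$ on $\C$, then
\[
\lim_{t\to\infty}\frac1t\log P(V>t\mid\C)=-\gamma(\ell_\C).
\]
Moreover, $\gamma(\infty)<\gamma(\ell)<\infty$ for finite $\ell$. Thus the sojourn time of a class decays at the rate of the busy period if and only if the sizes in that class are unbounded.
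\end{thm}

A positive tail function $\bar F$ is \emph{intermediately regularly varying} if
\[
\lim_{c\downarrow1}\liminf_{t\to\infty}\bar F(ct)/\bar F(t)=1.
\]
Every regularly varying tail has this property.

\begin{thm}\label{ThmH}
If $\bar F(t)=P(B>t\mid\C)$ is intermediately regularly varying, then
\[
P(V>t\mid\C)\sim\bar F((1-\rho)t)\qquad\text{as }t\to\infty.
\]
\end{thm}

Note that Theorem \ref{ThmH} places no condition on the other classes beyond $\rho<1$.

The proofs proceed in three steps. First we show that \eqref{eq} has a sharp transition: its solution is integrable below the critical parameter, and has arbitrarily large local integrals above it. Next we turn a solution into a martingale, which gives the upper bounds in the first regime and a change of measure for the lower bounds in the second. Finally we average over the size of the tagged customer.

\subsubsection{Guessing the Equation: A Heuristic Approach}

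This discussion is not used in the proofs. According to \cite{BCL}, a large renewal input with arrival times $A_i$ satisfies
\[
\log E\exp\sum_ih(A_i,B_i)\approx\int\psi\big(\log Ee^{h(t,B)}\big)dt
\]
for a two-parameter test function $h$. In an infinite server queue the right side is deterministic. On our clock $dt=Y(\sigma)d\sigma$, so the right side is itself a sum over customers.

Suppose that we observe the queue at clock reading $\Sigma$, and write $u=\Sigma-\sigma$ for the clock time that remains. We want to pay each customer the reward $Wf((u-D,u])$. With $f=f_0$ the total reward is the queue length at $\Sigma$. With $f=f_\ell$ it is the real time that the clock needs for its last $\ell$ units, which is a sojourn time.

Let $\theta(u)$ denote the integrand above. A customer contributes $W\int_{u-D}^u\theta$ to the integral. If we add this amount to the reward, so that $h=H_{f+\theta}$, the added amounts cancel the integral. Consistency of the definition of $\theta$ is then exactly \eqref{eq}. So the total reward should have a finite exponential moment when \eqref{eq} has a well-behaved solution.

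The result of \cite{BCL} cannot be quoted directly, because our arrival rate is fixed and our clock is random. Lemma \ref{LemMart} below is the version that we need.

\subsection{Construction of Two Auxiliary Systems\label{SecAux}}

\begin{lemma}\label{LemMono}
Let two systems follow \eqref{rec}, with $q_1+c\le q_1'$ for a constant $c\ge0$, and with $W_i\le W_i'$, $D_i\le D_i'$ and $U_i\ge U_i'$ for all $i$. Then $q_i+c\le q_i'$ and $s_i\ge s_i'$ for all $i$. Every customer $j<i$ found by arrival $i$ in the first system is found by it in the second, and $\int_0^\ell Y\le\int_0^\ell Y'$ for all $\ell$.
\end{lemma}

\begin{proof}
The first two claims follow by induction from \eqref{rec}, because profiles are nonincreasing. Arrival $i$ finds customer $j$ if and only if $s_j+\dots+s_{i-1}<D_j$, which gives the third. The fourth follows from \eqref{intY} and $\sigma_i\ge\sigma_i'$.
\end{proof}

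The lemma permits weights equal to zero. It shows in particular that $V(\ell,w)$ is nondecreasing in both arguments.

\medskip
\noindent\textbf{The upper system.} For $b>0$, replace $U_i$ by $\hat U_i=U_i\wedge b$ and take $q_1\equiv1$, which adds one permanent customer. We write $\hat\psi$, $\hat\T$ and $\hat\theta_f$ for the objects built from $\hat U$. This system never empties, and $s_i\le b$. Compare it with the original system started empty. By Lemma \ref{LemMono} with $c=1$, arrival $i$ finds at least $Q_i$ ordinary customers in the upper system. The permanent customer dominates any tagged one, so a second application, from arrival $i$ onward, gives
\begin{equation}\label{Vup}
V_i(\ell,w)\le\int_{\sigma_i}^{\sigma_i+\ell}Y(\sigma)d\sigma,
\end{equation}
where the right side refers to the upper system.

\medskip
\noindent\textbf{The lower system.} Since $P(B>U)>0$, there are $0<a_1<a_2<a_3$ with
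\[
p:=P(U\le a_1)P(a_2\le B\le a_3)>0.
\]
Put $d=(a_2-a_1)/2$. Suppose that $U_i\le a_1$ and $a_2\le B_i\le a_3$ for the first $k$ customers of a busy period. Then customer $k+1$ belongs to that busy period and finds a workload of at least $2dk$. The profile $q$ that it finds is at most $k$ and vanishes beyond $a_3/w_0$. Hence $2dk\le dk+q(d)a_3/w_0$.

Given $m>0$, take $k=\lceil ma_3/(dw_0)\rceil$. We conclude that, with probability at least
\begin{equation}\label{seed}
pe^{-C_*m},\qquad C_*:=\frac{a_3\log(1/p)}{dw_0},
\end{equation}
customer $k+1$ lies in the first busy period and finds a profile above $m1_{[0,d)}$. The lower system has $q_1=m1_{[0,d)}$ and is fed by customers $k+1,k+2,\dots$, renumbered from $1$. It is independent of the event just described, and on that event it is dominated by the original system.

\section{Queue Length and Customers of Fixed Size\label{SecFixed}}

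We state five lemmas, deduce the main result of this section, and then prove the lemmas. The first three concern only the equation.

\begin{lemma}\label{LemSmall}
There are $\varepsilon_0>0$ and $b_0<\infty$ such that $|f|\le\varepsilon_0$ implies $|f|+\int\theta_f\le1$, and also $|f|+\int\hat\theta_f\le1$ for every $b\ge b_0$.
\end{lemma}

\begin{lemma}\label{LemInt}
Let $f=f_\ell$ with $\ell\in[0,\infty)$, and let $\alpha<\alpha^*(f)$. Then $\theta_{\alpha f}$ is integrable, and so is $\hat\theta_{\alpha f}$ for all large $b$.
\end{lemma}

\begin{lemma}\label{LemBig}
If $\theta_f$ is unbounded, there is $\Sigma$ such that
\begin{equation}\label{big}
\theta_f\text{ is bounded on }[0,\Sigma]\qquad\text{and}\qquad\int_{\Sigma-d}^\Sigma\theta_f(u)du>C_*.
\end{equation}
\end{lemma}

In the next three statements, either $f=f_0$ and $X=Q$, or $f=f_\ell$ and $X=V(\ell,w)$ with $\ell\in(0,\infty)$.

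\begin{lemma}\label{LemUp}
If $\alpha<\alpha^*(f)$, then $Ee^{\alpha X}<\infty$. In addition,
\[
\sup_{\ell\ge1}E\exp\Big(\frac{\varepsilon_0V(\ell,1)}{2\ell}\Big)<\infty.
\]
\end{lemma}

\begin{lemma}\label{LemLow}
If \eqref{big} holds for the source $\alpha_0f$ and some $\Sigma$, then
\[
\liminf_{t\to\infty}t^{-1}\log P(X>t)\ge-\alpha_0.
\]
\end{lemma}

\begin{thm}\label{ThmFixed}
We have $0<\alpha^*(f)<\infty$ and $t^{-1}\log P(X>t)\to-\alpha^*(f)$.
\end{thm}

\begin{proof}
Positivity follows from Lemma \ref{LemSmall} and \eqref{loc}. Lemma \ref{LemUp} gives the upper bound. An arrival that finds a profile above $m1_{[0,d)}$ has $Q_i\ge m$ and $V_i(\ell,w)\ge m\min(d,\ell)$. By \eqref{seed} and \eqref{cycle}, the tail of $X$ is therefore bounded below by an exponential, so $\alpha^*(f)<\infty$. For every $\alpha_0>\alpha^*(f)$, Lemmas \ref{LemBig} and \ref{LemLow} give the lower bound $-\alpha_0$.
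\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQ}]
It remains to treat $\bar Q$. Take the sequence $(Q_i,U_i)$ to be stationary. Then $P(\bar Q>t)$ is $\lambda$ times the expected time between arrivals $1$ and $2$ during which more than $t$ customers are present. During that interval the queue length lies between $Q_2$ and $Q_1+1$, and $U_1$ is independent of $Q_1$. So, for every $u_0>0$,
\[
\lambda u_0P(U_1>u_0,\ Q_2>t)\le P(\bar Q>t)\le P(Q+1>t).
\]
If an arrival finds more than $t$ customers, each of the $j$ preceding arrivals finds more than $t-j$. Distinguishing whether one of the last $j$ interarrival times exceeds $u_0$, we obtain
\[
P(Q>t)\le P(U\le u_0)^j+\frac j{\lambda u_0}P(\bar Q>t-j).
\]
Take $j=\lceil\varepsilon t\rceil$, and choose $u_0$ with $P(U\le u_0)^\varepsilon<e^{-2\zeta}$. The first term is then negligible. Let $t\to\infty$ and then $\varepsilon\downarrow0$.
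\end{proof}

\subsection{Proofs of Technical Results}

\begin{proof}[Proof of Lemma \ref{LemSmall}]
Choose $b_0$ with $EB<E(U\wedge b_0)$. Since $\psi\le\hat\psi$ and $\hat\psi$ decreases with $b$, it suffices to treat $b=b_0$. If $|g|\le\varepsilon$, then $H_g\le\varepsilon$, and convexity gives $\hat\T g\le\varepsilon^{-1}\hat\psi(\varepsilon)e^\varepsilon EH_g$. By Fubini's theorem $\int H_g(u)du\le B|g|$. Thus
\[
\int\hat\T g\le\rho'|g|,\qquad\rho':=\varepsilon^{-1}\hat\psi(\varepsilon)e^\varepsilon EB.
\]
Fix $\varepsilon\le1$ so small that $\rho'<1$, and put $\varepsilon_0=(1-\rho')\varepsilon$. By induction, every iterate $\theta$ satisfies $|f|+\int\theta\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemInt}]
After multiplying $f$ by a constant, we may assume that $\theta_f$ is bounded and $\alpha<1$. For $a\in[0,1]$ write $\theta_a=\theta_{af}$ and $g_a=af+\theta_a$. Convexity gives $g_a\le ag_1$. Let $\mu$ be the finite measure $dP\,dr$ on $\{0<r<D\}$, and define
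\[
\Phi_{a,u}=\exp\big(Wg_a((u-r,u])\big),\qquad R_a(u)=\int\Phi_{a,u}\,d\mu.
\]

\emph{Step 1: $R_1$ is bounded.} Since $\theta_1$ is bounded and $\psi(z)\ge\lambda z$, there is $C$ with $Ee^{H_{g_1}(u)}-1\le C\theta_1(u)$ for all $u$. For $v<D$, split $(u+v-D,u+v]$ at $u$, and use the inequality $e^x-1\le e^{-y}(e^{x+y}-1)$ for $x,y\ge0$. With the substitution $v=D-r$ this gives
\begin{align*}
R_1(u)-ED&=\int_0^\infty E\big[e^{Wg_1((u+v-D,u])}-1;\ D>v\big]dv\\
&\le\int_0^\infty\exp\Big(-w_0\int_u^{u+v}\theta_1\Big)C\theta_1(u+v)\,dv\le\frac C{w_0}.
\end{align*}
Put $\bar R=\sup_uR_1(u)$.

\emph{Step 2: a solution that is eventually small is integrable.} Let $\beta(a)=\limsup_{u\to\infty}\theta_a(u)$. We show that there is $\beta_0>0$ such that $\theta_a$ is integrable whenever $a\le\alpha$ and $\beta(a)\le\beta_0$.

Fix $EB<\kappa_1<\kappa_2<1/\lambda$. For $a\le\alpha$ we have $\int\Phi_{a,u}^{1/\alpha}d\mu\le\bar R$. Suppose that $\beta(a)\le\beta_0$, and fix $K$. For large $u$, splitting at $r=K$ and using H\"older's inequality gives
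\[
\int W\Phi_{a,u}\,d\mu\le e^{2\beta_0K}EB+\bar R^{\alpha}\mu(r>K)^{1-\alpha}.
\]
Choose $K$, and then $\beta_0$, so that the right side is at most $\kappa_1$, and so that $e^z-1\ge\kappa_2\psi(z)$ whenever $\psi(z)\le2\beta_0$.

With $y(u)=g_a((-\infty,u])$ we can write
\[
R_a(u)=E\Big[e^{Wy(u)}\int_{u-D}^ue^{-Wy(v)}dv\Big].
\]
Beyond the support of $f$, the function $y$ is Lipschitz with derivative $\theta_a$. Differentiating inside the expectation and using Fubini's theorem, we find that $R_a$ is absolutely continuous there. For almost every large $u$,
\[
R_a'(u)=\theta_a(u)\int W\Phi_{a,u}\,d\mu-\big(Ee^{H_{g_a}(u)}-1\big)\le-(\kappa_2-\kappa_1)\theta_a(u).
\]
As $R_a\ge0$, the function $\theta_a$ is integrable. Then $H_{g_a}(u)\to0$ boundedly as $u\to\infty$, and so $\beta(a)=0$.

\emph{Step 3: continuation in $a$.} The function $\beta$ is finite and convex on $[0,1]$, and $0\le\beta(a)\le a\beta(1)$. It is therefore continuous on $[0,\alpha]$, with $\beta(0)=0$. By Step 2 it takes no value in $(0,\beta_0]$ on that interval. Hence $\beta(\alpha)=0$, and Step 2 shows that $\theta_\alpha$ is integrable.

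\emph{Step 4: truncation of $U$.} Take $a\in(\alpha,1)$, so that $\theta_a$ is integrable by the above. Put $c=\alpha/a$. Choose $\varepsilon>0$ with $\varepsilon\int\theta_a\le\varepsilon_0$. For $b\ge b_0$, the function $\eta=\hat\theta_{\varepsilon\theta_a}$ is integrable by Lemma \ref{LemSmall}.

By Dini's theorem, $\hat\psi(z)/z\downarrow\psi(z)/z$ uniformly on $[0,|g_a|]$ as $b\to\infty$. So for large $b$ we have $c\hat\T g_a\le c\theta_a+(1-c)\varepsilon\theta_a$. Let
\[
\bar\theta=c\theta_a+(1-c)(\varepsilon\theta_a+\eta).
\]
Then $\alpha f+\bar\theta=cg_a+(1-c)(\varepsilon\theta_a+\eta)$, and convexity gives
\[
\hat\T(\alpha f+\bar\theta)\le c\hat\T g_a+(1-c)\eta\le\bar\theta.
\]
Thus $\bar\theta$ is an integrable supersolution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemBig}]
Write $\theta=\theta_f$ and $u_*=\sup\{u:\int_0^u\theta<\infty\}$. By \eqref{loc}, $\theta$ is locally bounded on $[0,u_*)$.

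Suppose first that $u_*<\infty$. We claim that $\int_0^{u_*}\theta=\infty$, which gives \eqref{big} for $\Sigma$ close to $u_*$. If not, let
\[
c=\psi\Big(\sup_Wf([0,u_*+1])+\int_0^{u_*}\theta+1\Big).
\]
The function equal to $\theta$ on $[0,u_*)$, to $c$ on the next interval of length $\min(1,1/c)$, and to $\infty$ afterwards is a supersolution. This contradicts the definition of $u_*$.

Suppose now that $u_*=\infty$ and that \eqref{big} fails for every $\Sigma$. Then $g=f+\theta$ has mass at most some constant $C$ on intervals of length $d$. Hence $H_g(u+h)\ge H_g(u)-C$ for $0\le h\le d$. With $z(u)=\log Ee^{H_g(u)}$ we obtain
\[
C_*\ge\int_u^{u+d}\theta\ge\lambda d\,(z(u)-C).
\]
So $z$ is bounded, and hence so is $\theta$, a contradiction.
\end{proof}

For the remaining two proofs we need an auxiliary martingale. Consider a system with an arbitrary initial profile $q_1$, and fix $\Sigma\ge0$. Put $u_i=\Sigma-\sigma_i$, and let $\nu$ be the number of $i$ with $\sigma_i\le\Sigma$. Since
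\begin{equation}\label{growth}
s_i\ge\frac{U_i}{q_1(0)+i},
\end{equation}
$\nu$ is finite almost surely. Let $\mathcal F_k$ be generated by $(B_i,W_i,U_i)$ for $i\le k$. Then $\sigma_{k+1}$ is $\mathcal F_k$-measurable, and $\nu$ is a stopping time. Write $H_g^i$ for $H_g$ evaluated with the duration and weight of customer $i$, and set
\[
Z_f=\sum_{i\le\nu}H_f^i(u_i).
\]
Thus $Z_{f_0}$ is the number of customers $i\ge1$ present at clock reading $\Sigma$, and
\[
Z_{f_\ell}=\int_{(\Sigma-\ell)^+}^\Sigma\big(Y(\sigma)-q_1(\sigma)\big)d\sigma.
\]

\begin{lemma}\label{LemMart}
Let $\theta=\theta_f$, and suppose that $|f|+\int_0^\Sigma\theta\le G<\infty$. Then
\[
M_k=\prod_{i\le k\wedge\nu}\exp\big(H^i_{f+\theta}(u_i)-\theta(u_i)U_i\big)
\]
is a martingale with mean one, and
\begin{equation}\label{LR}
\Big|\log M_\nu-Z_f+\int_0^\Sigma q_1(\Sigma-u)\theta(u)du\Big|\le C\max_{i\le\nu}U_i,
\end{equation}
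where $C$ depends only on $\psi$ and $G$. The same holds if the first customer with $\sigma_i$ at or above a given level is assigned weight zero, and is omitted from $M_k$ and $Z_f$.
\end{lemma}

\begin{proof}
Given $\mathcal F_{i-1}$, the value $u_i$ is known, and $U_i$ is independent of $(B_i,W_i)$. By \eqref{eq} and the definition of $\psi$, the $i$th factor has conditional mean one.

Put $\vartheta(\sigma)=\theta(\Sigma-\sigma)$, which vanishes for $\sigma>\Sigma$. By \eqref{Y},
\[
\sum_{i\le\nu}H^i_\theta(u_i)+\int_0^\Sigma q_1\vartheta\,d\sigma=\int_0^\Sigma Y\vartheta\,d\sigma.
\]
So the quantity inside the absolute value in \eqref{LR} is
\[
\sum_{i\le\nu}\Big(\int_{\sigma_i}^{\sigma_{i+1}}Y\vartheta\,d\sigma-\vartheta(\sigma_i)U_i\Big).
\]
For $i<\nu$ we have $\int_{\sigma_i}^{\sigma_{i+1}}Y=U_i$. The $i$th term is then at most $U_i$ times the variation of $\vartheta$ on $[\sigma_i,\sigma_{i+1}]$, in absolute value. The last term is at most $U_\nu\psi(G)$ in absolute value. Omitting a customer changes the sum by at most $\psi(G)\max_{i\le\nu}U_i$.

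Finally, on $(-\infty,\Sigma]$ the function $H_{f+\theta}$ takes values in $[0,G]$ and is the difference of two monotone functions with values in $[0,G]$. By \eqref{eq}, the total variation of $\vartheta$ is at most $2Ge^G\psi'(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemUp}]
Choose $\alpha<\alpha'<\alpha^*(f)$, and then $b\ge b_0$ so that $\hat\theta_{\alpha'f}$ is integrable (Lemma \ref{LemInt}). We work in the upper system. There $q_1\equiv1$ and $\hat U_i\le b$, and $EM_\nu\le1$ by Fatou's lemma. So for every source $g$, Lemma \ref{LemMart} gives
\begin{equation}\label{master}
|g|+\int\hat\theta_g\le G\quad\Longrightarrow\quad\sup_{\Sigma\ge0}Ee^{Z_g}\le C(G).
\end{equation}
This applies to $g=\alpha'f$. By Lemma \ref{LemSmall} it also applies, with $G=1$, to $g=(\varepsilon_0/r)f_r$ for every $r>0$.

We now pass from fixed clock readings to arrival epochs. Let $N_k$ be the number of $i$ with $\sigma_i\in[k\delta,(k+1)\delta)$, and let $T_k$ be the integral of $Y$ over that interval. By \eqref{master}, $\sup_kEe^{\varepsilon_0T_k/\delta}<\infty$. If $N_k>j$, the $j$ interarrival times that follow the first arrival at or after $k\delta$ have sum at most $T_k$. These times are i.i.d., so Chernoff's bound gives
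\[
P(N_k>j)\le P(T_k>\varepsilon j)+\big(eEe^{-\hat U/\varepsilon}\big)^j.
\]
Since $\hat U>0$, we have $Ee^{-\hat U/\varepsilon}\to0$ as $\varepsilon\downarrow0$. Thus, for any $a$, choosing first $\varepsilon$ and then $\delta$ small yields
\begin{equation}\label{NT}
\sup_kE\big(e^{aN_k}+e^{aT_k}\big)<\infty.
\end{equation}

Let $\sigma_i\in[k\delta,(k+1)\delta)$. By Section \ref{SecAux}, the value $X_i$ in the original system is at most $\Xi_k$, where
\begin{align*}
\Xi_k&=N_k+Z_{f_0}&&\text{with }\Sigma=k\delta,&&\text{if }X=Q,\\
\Xi_k&=T_k+\ell+Z_{f_\ell}&&\text{with }\Sigma=(k+1)\delta+\ell,&&\text{if }X=V(\ell,w).
\end{align*}
The second case uses \eqref{Vup}. Because $s_i\le b$, at least $K\delta/b$ arrivals have $\sigma_i<K\delta$. So \eqref{cycle} and Fatou's lemma give
\[
Ee^{\alpha X}\le\frac b\delta\,E\liminf_{K\to\infty}\frac1K\sum_{k<K}N_ke^{\alpha\Xi_k}\le\frac b\delta\sup_kE\big[N_ke^{\alpha\Xi_k}\big].
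\]
The right side is finite by H\"older's inequality, \eqref{master}, and \eqref{NT} with $a$ large.

For the last assertion take $b=b_0$, use $g=(\varepsilon_0/\ell)f_\ell$ in \eqref{master}, and apply the Cauchy--Schwarz inequality in the last display. All constants are then uniform in $\ell\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLow}]
For $0\le\alpha\le\alpha_0$ put $\Lambda(\alpha)=\int_{\Sigma-d}^\Sigma\theta_{\alpha f}$. This function is finite and convex, it is left-continuous at $\alpha_0$, and $\Lambda(0)=0$. Choose $\alpha\in(0,\alpha_0)$ at which $\Lambda$ is differentiable and $\Lambda(\alpha)>C_*$. Then $x:=\Lambda'(\alpha)>0$.

We work in the lower system and let $m\to\infty$. If $X=V(\ell,w)$, let $j$ be the first index with $\sigma_j\ge(\Sigma-\ell)^+$, and give customer $j$ weight zero. Write $Z=Z_f$. For $a\le\alpha_0$ let $M^a$ be the martingale of Lemma \ref{LemMart} for the source $af$. Then \eqref{LR} reads
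\begin{equation}\label{LR2}
|\log M^a_\nu-aZ+m\Lambda(a)|\le C\max_{i\le\nu}U_i.
\end{equation}
Let $\tilde P$ have density $M^\alpha_k$ with respect to $P$ on $\mathcal F_k$.

\emph{Step 1: the error is negligible.} Under $\tilde P$, the conditional law of each $U_i$ is that of $U$ tilted by $e^{-\vartheta u}$, for some $\vartheta$ between $0$ and $\bar\vartheta=\sup_{[0,\Sigma]}\theta_{\alpha f}$. It therefore lies stochastically below the law of $U$ and above the law tilted by $\bar\vartheta$. Let $\bar u>0$ be the mean of the latter, and choose an integer $K$ with $\bar u\log(1+K)>\Sigma$.

By \eqref{growth}, the event $\nu>Km$ implies $\sum_{i\le Km}U_i/(m+i)\le\Sigma$. By the law of large numbers, its $\tilde P$-probability tends to zero. Also $mP(U>\varepsilon m)\to0$ for every $\varepsilon>0$. Hence there are $\varepsilon_m\to0$ such that
\[
\mathcal G_m=\Big\{\nu\le Km,\ \max_{i\le\nu}U_i\le\varepsilon_mm\Big\}
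\]
satisfies $\tilde P(\mathcal G_m)\to1$.

\emph{Step 2: concentration.} We use the tilting argument of the G\"artner--Ellis theorem \cite{DZ98}. By \eqref{LR2} and $EM^a_\nu\le1$,
\[
\tilde E\big[e^{(a-\alpha)Z};\mathcal G_m\big]\le\exp\big(m(\Lambda(a)-\Lambda(\alpha))+o(m)\big).
\]
Chernoff's bound, with $a$ near $\alpha$ on either side, shows that $Z/m\to x$ in $\tilde P$-probability. Changing measure back with \eqref{LR2} gives, for $\varepsilon\in(0,x/2)$,
\begin{equation}\label{low}
P\big(\mathcal G_m,\ |Z-mx|\le\varepsilon m\big)\ge\exp\big(-m[\alpha(x+\varepsilon)-\Lambda(\alpha)]-o(m)\big).
\end{equation}

\emph{Step 3: return to the original system.} Intersect the event in \eqref{low} with the independent event of \eqref{seed}. Since $\Lambda(\alpha)>C_*$, the intersection has probability at least $\exp(-m\alpha(x+\varepsilon)-o(m))$. We claim that on it, for large $m$, some customer of the first busy period of the original system has $X_i>m(x-2\varepsilon)$.

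If $X=Q$, arrival $\nu$ finds at least $Z-1$ customers, and the claim follows from Lemma \ref{LemMono}.

If $X=V(\ell,w)$, the integral of $Y$ from $(\Sigma-\ell)^+$ to $\sigma_j$ is at most $\varepsilon_mm$. Its integral from $(\Sigma-\ell)^+$ to $\Sigma$ is at least $Z$. So $\sigma_j<\Sigma\le\sigma_j+\ell$, and
\[
\int_{\sigma_j}^{\sigma_j+\ell}Y\ge Z-\varepsilon_mm.
\]
By Lemma \ref{LemMono}, the corresponding customer of the original system lies in the first busy period. As customer $j$ has weight zero in the lower system, the same lemma shows that its value of $V_i(\ell,w)$ is at least this integral. This proves the claim.

With $t=m(x-2\varepsilon)$, formula \eqref{cycle} gives
\[
\liminf_{t\to\infty}\frac1t\log P(X>t)\ge-\alpha\frac{x+\varepsilon}{x-2\varepsilon}.
\]
Let $\varepsilon\downarrow0$, and recall that $\alpha<\alpha_0$.
\end{proof}

\section{Customers of Random Size\label{SecRandom}}

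To average over the size of the tagged customer we need three more facts. The last two are standard, and we include their short proofs for completeness.

\begin{lemma}\label{LemGamma}
The function $\gamma$ is continuous and nonincreasing on $(0,\infty]$, and $\gamma(\ell)>\gamma(\infty)$ for finite $\ell$.
\end{lemma}

\begin{lemma}\label{LemBusy}
We have $\limsup_{t\to\infty}t^{-1}\log P(V>t)\le-\gamma(\infty)$.
\end{lemma}

\begin{lemma}\label{LemLLN}
Almost surely, $V(\ell,w)/(w\ell)\to1/(1-\rho)$ as $\ell\to\infty$, uniformly in $w\in[w_0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmV}]
The first and last assertions are contained in Theorem \ref{ThmFixed} and Lemma \ref{LemGamma}. For $\ell<\ell_\C$, monotonicity gives
\[
P(V>t\mid\C)\ge P(D>\ell\mid\C)\,P(V(\ell,w_0)>t).
\]
Apply Theorem \ref{ThmFixed}, let $\ell\uparrow\ell_\C$, and use Lemma \ref{LemGamma} to obtain the lower bound. If $\ell_\C<\infty$, the upper bound follows from $P(V>t\mid\C)\le P(V(\ell_\C,1)>t)$. If $\ell_\C=\infty$, it follows from Lemma \ref{LemBusy}.
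\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmH}]
We split according to the size of the tagged customer, as in \cite{NQ02,GRZ04}. The new input is the uniform bound in Lemma \ref{LemUp}. With $c=\varepsilon_0/2$, that bound and monotonicity give
\begin{equation}\label{slow}
P(V(\ell,w)>t)\le C\big(e^{-ct}+e^{-ct/\ell}\big)\qquad\text{for all }\ell,w,t.
\end{equation}
Intermediate regular variation implies that $\bar F(t/2)\le C_1\bar F(t)$ for some $C_1$ and all $t>0$. In particular $e^{-ct}=o(\bar F(t))$.

Fix $\varepsilon\in(0,1)$ and an integer $k_0\ge1$. Lemma \ref{LemLLN} gives
\[
P(V>t\mid\C)\ge(1-o(1))\,\bar F((1+\varepsilon)(1-\rho)t).
\]
It also gives
\[
P\big(V>t,\ 2^{-k_0}t<B\le(1-\varepsilon)(1-\rho)t\mid\C\big)=o(1)\,\bar F(2^{-k_0}t)=o(\bar F(t)).
\]
If $2^{-k-1}t<B\le2^{-k}t$, then $t/D\ge w_02^k$. So by \eqref{slow},
\[
P(V>t,\ B\le2^{-k_0}t\mid\C)\le Ce^{-ct}+C\bar F(t)\sum_{k\ge k_0}C_1^{k+1}e^{-cw_02^k}.
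\]
The remaining sizes have probability $\bar F((1-\varepsilon)(1-\rho)t)$. Divide by $\bar F((1-\rho)t)$, which is at least $\bar F(t)$. Let $t\to\infty$, then $k_0\to\infty$, and finally $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proofs of Technical Results}

The function $s\mapsto s-\psi(\log Ee^{sB})$ is upper semicontinuous. It is negative exactly when $Ee^{s(B-U)}>1$, which holds for all large $s$. So its supremum $\gamma(\infty)$ is attained at some $s_0$. Put $z_0=\log Ee^{s_0B}<\infty$, so that $\psi(z_0)=s_0-\gamma(\infty)$.

\begin{proof}[Proof of Lemma \ref{LemGamma}]
Monotonicity on $(0,\infty)$ is clear. Let $\ell<\ell'<\infty$, $\alpha<\gamma(\ell)$ and $\beta=\varepsilon_0/(\ell'-\ell)$. The sources $\alpha f_\ell$ and $\beta(f_{\ell'}-f_\ell)$ have bounded solutions. Hence so does their convex combination $\alpha\beta(\alpha+\beta)^{-1}f_{\ell'}$. It follows that
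\[
0\le\frac1{\gamma(\ell')}-\frac1{\gamma(\ell)}\le\frac{\ell'-\ell}{\varepsilon_0},
\]
which proves continuity on $(0,\infty)$.

We next show that $\gamma(\ell)>\gamma(\infty)$. By Theorem \ref{ThmFixed} we may assume that $\gamma(\infty)>0$. Put $L=2\psi'(z_0+1)$, and let $g$ have density $s_0+\varepsilon e^{Lu}I(u\le\ell)$ on $[0,\infty)$. Then $H_g(u)\le s_0B+\varepsilon e^{L(u\wedge\ell)}/L$. For small $\varepsilon>0$ this gives
\[
\T g(u)\le s_0-\gamma(\infty)+\tfrac\varepsilon2e^{L(u\wedge\ell)}\le s_0.
\]
So $g-(\gamma(\infty)+\varepsilon/2)f_\ell$ is a bounded supersolution for the source $(\gamma(\infty)+\varepsilon/2)f_\ell$, as required.

Finally, let $\alpha>\gamma(\infty)$, and let $f$ be $\alpha$ times Lebesgue measure on $[0,\infty)$. The iterates defining $\theta_f$ are nondecreasing in $u$, and hence so is $\theta_f$. If it had a finite limit $\theta_\infty$, monotone convergence would give
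\[
\theta_\infty=\psi\big(\log Ee^{(\alpha+\theta_\infty)B}\big).
\]
Taking $s=\alpha+\theta_\infty$ would then yield $\gamma(\infty)\ge\alpha$. Thus $\theta_f$ is unbounded, and by Lemma \ref{LemBig} it satisfies \eqref{big} for some $\Sigma$. On $[0,\Sigma]$ it agrees with $\theta_{\alpha f_\Sigma}$. Lemma \ref{LemLow} and Theorem \ref{ThmFixed} now give $\gamma(\Sigma)\le\alpha$. Hence $\gamma(\ell)\to\gamma(\infty)$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemBusy}]
Assume that $\gamma(\infty)>0$, since otherwise there is nothing to prove. Let $T$ be the length of the first busy period, and put $A_k=U_1+\dots+U_{k-1}$. The sequence
\[
\exp\Big(s_0\sum_{i\le k}B_i-\psi(z_0)A_k\Big)
\]
is a martingale with mean $e^{z_0}$. If $T>t$, there is $k$ with $A_k\le t<\sum_{i\le k}B_i$. Doob's inequality therefore gives $P(T>t)\le e^{z_0-\gamma(\infty)t}$.

Also $P(N>k)\le(Ee^{s_0(B-U)})^k$, and $Ee^{s_0(B-U)}<1$. So $N$ has all moments. A sojourn time is at most the length of its busy period, which gives $P(V>t)\le E[N;T>t]/EN$. Now apply H\"older's inequality.
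\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLLN}]
Let the tagged customer be customer $1$, and let it find the stationary profile $q_1$. Let $S_K(t)$ be the total size of the later customers who arrive within time $t$ and have $D_i\le K$. Almost surely $S_K(t)/t\to\rho_K:=\lambda E[B;D\le K]$, for $K\le\infty$. For finite $K<\ell$, formula \eqref{intY} gives
\[
w\ell+S_K(V(\ell-K,w))\le V(\ell,w)\le w\ell+\int_0^\infty q_1+S_\infty(V(\ell,w)).
\]
Since $w_0\ell\le V(\ell,w)<\infty$, the second inequality gives
\[
\limsup_{\ell\to\infty}\sup_w\frac{V(\ell,w)}{w\ell}\le\frac1{1-\rho}.
\]
By the first inequality, the finite number $v=\liminf_\ell\inf_wV(\ell,w)/(w\ell)$ satisfies $v\ge1+\rho_Kv$. Let $K\to\infty$.
\end{proof}

\section{Examples\label{SecEx}}

We solve \eqref{eq} in two cases. In both we take $W\equiv1$ and write $y(u)=(\alpha f+\theta_{\alpha f})((-\infty,u])$.

\medskip
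\noindent\textbf{Example 1.} (\emph{A customer of given size in the $GI/M/1$ queue}) Let $B$ be exponential with rate $\mu>\lambda$, and put $z(u)=\log Ee^{y(u)-y(u-B)}$. Differentiation gives $z'=y'-\mu(1-e^{-z})$. Let
\[
h(z)=\mu(1-e^{-z})-\psi(z).
\]
This function is strictly concave, with $h(0)=0$ and $h'(0)>0$, and it has a unique positive zero.

For the source $\alpha f_0$ we have $z(0)=\alpha$ and $z'=-h(z)$. The solution is bounded if and only if $\alpha$ does not exceed that zero, so $h(\zeta)=0$. Equivalently, $x=e^{-\zeta}$ solves $x=Ee^{-\mu(1-x)U}$. This is the classical root for the $GI/M/1$ queue, as it must be.

For the source $\alpha f_\ell$ we have $z(0)=0$, with $z'=\alpha-h(z)$ on $[0,\ell]$ and $z'=-h(z)$ afterwards. The solution is bounded if and only if $z(\ell)\le\zeta$. Hence, for every interarrival distribution, the decay rate for a customer of size $\ell$ is the unique $\gamma>\max h$ such that
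\[
\int_0^\zeta\frac{dz}{\gamma-h(z)}=\ell.
\]
As $\ell\to\infty$, it decreases to $\max h=\gamma(\infty)$.

\medskip
\noindent\textbf{Example 2.} (\emph{Comparison with Poisson arrivals}) For Poisson arrivals $\psi(z)=\lambda(e^z-1)$, and the substitution $v=e^{-y}$ makes \eqref{eq} linear. For the source $\alpha f_0$ it becomes
\[
v'(u)=\lambda\big(v(u)-Ev(u-B)\big),
\]
with $v=1$ on the negative half-line and $v(0)=e^{-\alpha}$. Integrating, we obtain
\[
v(u)-\lambda\int_0^\infty v(u-r)P(B>r)dr=e^{-\alpha}-\rho
\]
for as long as $v$ is positive. So $v$ stays bounded away from zero if and only if $e^{-\alpha}>\rho$. By Lemma \ref{LemInt}, $\zeta=\log(1/\rho)$, in agreement with the geometric stationary law.

Now return to renewal arrivals with the same rate. Suppose that
\[
Ee^{-sU}\le\frac\lambda{\lambda+s}\qquad\text{for all }s\ge0,
\]
as holds for Erlang and deterministic interarrival times. Then $\psi(z)\le\lambda(e^z-1)$. Since $\theta_f$ is monotone in $\psi$, Theorem \ref{ThmQ} gives
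\[
\lim_{t\to\infty}\frac1t\log P(Q>t)\le\log\rho
\]
for every size distribution with load $\rho$, however heavy its tail. If the inequality between the transforms is reversed, as for hyperexponential interarrival times, the conclusion is reversed as well.

\end{document}
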